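\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Hess}{\operatorname{Hess}}
\begin{document}
\begin{center}
{\large\bf The Initial-Value Problem for Electrodynamics\\
in Quasi-Metric Space-Time}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Maxwell's equations coupled to quasi-metric gravity have been argued to pose a
well-defined initial-value problem, but no existence or uniqueness theorem
seems to be available. Such a theorem is proved here for electrovacuum, with no
symmetry assumption and no restriction on the size of the electromagnetic
field. The equations decouple, and can be solved in turn for the spatial
metric, the electromagnetic field, the lapse and the shift. One invertibility
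condition on the data gives a unique local space-time geometry and
electromagnetic field. Under a second condition, the remaining field equation
fixes the shift uniquely. Both conditions hold on a non-empty open set of data.
It is also shown that the problem is not well defined without qualification.
For round, shear-free data, the solution contains four arbitrary functions of
time. If the shift is required to vanish, the data having a solution form a
nowhere dense subset of those satisfying the constraints.
\end{abstract}

\section{Introduction}
The quasi-metric framework (QMF) of {\O}stvang [1] describes space-time by two
families of Lorentzian metrics, ${\bf\bar g}_t$ and ${\bf g}_t$, labelled by a
global time function $t$. The first family solves field equations and the second
is constructed from it. The field equations refer to a preferred foliation by
fundamental hypersurfaces (FHSs), whose normal observers are the fundamental
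observers (FOs).

Electrodynamics was incorporated into the QMF in [2]. There it is concluded that
the coupled equations have a well-defined initial-value problem, on the basis of
a description of how the fields would be advanced from one time step to the
next. The only coupled solution worked out is metrically static and spherically
symmetric. In [3], field equations admitting gravitational waves (differing in
detail from those of [2]) are divided into constraints and evolution equations.
It is also noted there that the Bianchi identities and the conservation laws
together restrict the sources. To our knowledge, neither existence nor
uniqueness has been proved. These properties do not follow from their
counterparts in General Relativity, since the equations are not Einstein's and
their constraints need not propagate.

The goal of this paper is to prove existence and uniqueness for the equations of
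[2], and to find out which assumptions are needed. The equations are recalled in
section 2, and the main theorem is proved in section 3. Section 4 gives all
solutions in the simplest case where its first hypothesis fails, and shows that
uniqueness is then lost. Section 5 shows that existence is generically lost
unless the shift is treated as an unknown.

Some of our tools have precedents. The spatial metric obeys a hyperbolic
analogue of Fischer's conformal Ricci flow [4], and our first hypothesis is the
one used for that parabolic flow in [5]. A hyperbolic flow without a curvature
constraint is treated in [6]. Gaining a derivative by differentiating in time is
an idea of Choquet-Bruhat and Ruggeri [7]. Solving a momentum equation for the
shift is the idea of the thin-sandwich problem [8]. Of the analytical
literature, we use only standard elliptic theory, hyperbolic energy estimates
and Moser's inequalities [9]. The observational status of the QMF is not
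discussed.

\section{The relevant equations of the QMF}
All fields are smooth, and the FHSs are diffeomorphic to $S^3$. Lengths are
measured in units of $ct_0$, where $t_0$ is the initial epoch, so that
$\xi\equiv t/t_0=ct$. Space-time is the slice ${\cal N}$ given by $x^0=ct$ in a
global time coordinate system (GTCS). In a GTCS, ${\bf\bar g}_t$ reads
\begin{equation}
\overline{ds}{}_t^2=N^2\big\{-(dx^0)^2+
\gamma_{ij}(\xi dx^i+\beta^idx^0)(\xi dx^j+\beta^jdx^0)\big\}.
\end{equation}
Here $N$, $\gamma$ and $\beta$ are called $\bar N_t$, ${\bf\tilde h}_t$ and
$\bar N^k_{(t)}$ in [2]. The FHSs have metric $\bar h=\xi^2N^2\gamma$, unit
normal $\bar n$, Ricci tensor $\bar P_{ij}$ with trace $\bar P$, and extrinsic
curvature $\bar K_{ij}=-\frac12{\cal L}_{\bar n}\bar h_{ij}$. We put $u=\ln N$
and $a_i=u_{,i}$. The symbol $\perp$ means contraction with $-\bar n$, a stroke
is the covariant derivative of $\bar h$, and $^\circ$ denotes the traceless
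part.

Let $F$ be the passive electromagnetic field, and let $T$ be the Maxwell
stress-energy tensor of the active field $\xi NF$. In electrovacuum, equations
(7), (8), (10), (11), (23) and (24) of [2] are
\begin{gather}
\bar R_{\perp\perp}=\kappa T_{\perp\perp},\label{f1}\\
\bar R_{j\perp}+\big(N^{-1}\bar h^{ik}\partial_0\bar h_{ij}\big)_{|k}
-\big(N^{-1}\bar h^{ik}\partial_0\bar h_{ik}\big)_{,j}=\kappa T_{j\perp},
\label{f2}\\
\big[N^{-1}{\cal L}_{N\bar n}\bar K_{ij}+\bar K\bar K_{ij}
-a_{i|j}-a_ia_j-\bar P_{ij}\big]^\circ=0,\label{f3}\\
\bar P=-4a^s{}_{|s}+2a^sa_s+6(\xi N)^{-2},\label{f4}\\
dF=0,\qquad \bar\nabla\cdot F=0,\label{f5}
\end{gather}
where $\kappa>0$ is the coupling $\kappa^{\rm B}$ and all derivatives are taken
at fixed $t$. Equation (\ref{f2}) contains $\partial_0\bar h$, which is not a
normal derivative. It is therefore the only one of these equations that changes
under time-dependent transformations of the spatial coordinates. We require it
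to hold in a GTCS that is to be found as part of the solution.

The field equations say nothing about derivatives with respect to $t$, so these
must be specified. At fixed $t$, put $y=(x^0-ct)/\xi$. Then $\xi$ enters (1)
only as an overall factor and drops out of (\ref{f1})--(\ref{f5}). We assume
that the fields depend on $t$ only through the cosmic change of scale. That is,
{\em the $t$-derivatives of $N$, $\gamma$, $\beta$, $\partial_yN$,
$\partial_y\gamma$, $F_{yj}$ and $F_{ij}$, taken at fixed $x^0$, vanish on
${\cal N}$}. This gives $F_{0j}\propto1/t$, which is the cosmic attenuation of
[2].

On ${\cal N}$, the derivative $\partial_y$ of each of these quantities is then
its total derivative with respect to $\eta=\ln\xi$. So their restrictions to
${\cal N}$ solve (\ref{f1})--(\ref{f5}) for the single metric obtained by
putting $\xi=1$ and $x^0=\eta$ in (1). Conversely, take a solution for such a
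single metric and evaluate it at $\eta=\ln\xi+y$. This gives a family in which
every member solves the field equations. It also satisfies our assumption,
because $\partial_\xi(\ln\xi+y)=1/\xi-x^0/\xi^2$ vanishes on ${\cal N}$. We may
thus work with a single metric from now on.

\section{The coupled initial-value problem}
\subsection{Decoupling of the field equations}
In coordinates comoving with the FOs, we have
\begin{equation}
\bar g=N^2g,\qquad g=-d\eta^2+\gamma(\eta),\qquad
k\equiv-\tfrac12\partial_\eta\gamma=A+\tfrac13\tau\gamma,
\end{equation}
where the shear $A$ is traceless. The symbols $\nabla$, $\Delta$, $\Ric$ and $R$
refer to $\gamma$, and $\Def$ is the symmetrized covariant derivative. We choose
a global $\gamma$-orthonormal frame $e_a$ and transport it by $e_a'=k(e_a)$,
which keeps it orthonormal. A prime on a tensor means the $\eta$-derivative of
its components in this frame.

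Maxwell's equations are conformally invariant, so (\ref{f5}) may be written for
$g$. The factor $N$ in the active field makes $T_{\mu\nu}$ equal to the Maxwell
tensor of $F$ with respect to $g$. In terms of the corresponding electric and
magnetic fields,
\[
T_{00}=\rho=\frac{|E|^2+|B|^2}{8\pi},\qquad
-T_{0j}=S_j=\frac{(E\times B)_j}{4\pi}.
\]
The conformal transformation formulae give
\begin{gather*}
\bar K_{ij}=N(k_{ij}-u'\gamma_{ij}),\qquad
N^2\bar P=R-4\Delta u-2|\nabla u|^2,\\
N^2a^s{}_{|s}=\Delta u+|\nabla u|^2,\qquad
[a_{i|j}+a_ia_j+\bar P_{ij}]^\circ=\Ric^\circ_{ij},\\
[N^{-1}\partial_\eta\bar K_{ij}+\bar K\bar K_{ij}]^\circ
=(\partial_\eta k_{ij})^\circ+\tau A_{ij},\\
N^2\bar R_{\perp\perp}=\tau'-|k|^2-3u''+\tau u'+\Delta u+2|\nabla u|^2.
\end{gather*}
Hence (\ref{f3}) and (\ref{f4}) form a closed system for $\gamma$,
\begin{equation}
A'=\Ric^\circ+Q,\qquad R=6,\qquad Q\equiv\tfrac13\tau A+2(A^2)^\circ,
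\label{gam}
\end{equation}
and (\ref{f1}) is a wave equation for the lapse,
\begin{equation}
3u''-\tau u'-\Delta u-2|\nabla u|^2=\tau'-|k|^2-\kappa\rho.\label{lapse}
\end{equation}

To treat (\ref{f2}), define for any traceless symmetric $A$ and any function
$\theta$
\[
J[A,\theta]=N^{-2}\dv(N^2A)-\tfrac23N\,d(\theta/N).
\]
The tensor $X^k{}_j=N^{-1}(A^k{}_j+\frac13\theta\delta^k_j)$ satisfies
$N(X^k{}_{j|k}-X^k{}_{k,j})=J[A,\theta]_j$. The extrinsic curvature has this form
with $\theta=\tau-3u'$, so $N\bar R_{j\perp}=J[A,\theta]_j$ by the Codazzi
equation. In a GTCS with shift $\beta$ we have
$\partial_0\bar h=-2N\bar K+{\cal L}_\beta\bar h$. Equation (\ref{f2}) therefore
becomes
\begin{equation}
2{\cal P}\beta=J[A,\theta]+\kappa S,\qquad
{\cal P}\beta\equiv J[\Def^\circ\beta,\ \dv\beta+3\beta\cdot\nabla u].
\label{shift}
\end{equation}
Now $\dv\Def^\circ\beta=-\frac12\curl\curl\beta+\frac23d\dv\beta+\Ric(\beta)$.
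When this is inserted, all terms containing $\dv\beta$ cancel. The remaining
first-order terms are $u^{,i}(\nabla_i\beta_j-\nabla_j\beta_i)$, and we obtain
\begin{gather}
-2N^2{\cal P}\beta=\curl(N^2\curl\beta)-2N^2{\cal M}\beta,\label{proca}\\
{\cal M}\equiv\Ric-2\Hess u+2\,du\otimes du.\nonumber
\end{gather}

We also need the variation formulae for the curvature, valid for any family
$\gamma(\eta)$:
\begin{align}
(\Ric^\circ)'&=\Delta A-2\Def^\circ\dv A+\tfrac13\Hess^\circ\tau
+\Lambda(\Ric^\circ,R),\label{v1}\\
R'&=\tfrac43\Delta\tau+\tfrac23R\tau-2\dv\dv A+2A\cdot\Ric^\circ,\label{v2}\\
(\dv A)'&=\dv(A')+\Gamma.\label{v3}
\end{align}
Here $\Lambda$ is a traceless symmetric sum of contractions of $\Ric^\circ$ with
$k$ and of $R$ with $A$, and $\Gamma$ is a sum of contractions of $k$ with
$\nabla k$. All the coefficients are constants, whose values are not needed.
Since $R=6$, equation (\ref{v2}) implies
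\begin{equation}
(\Delta+3)\tau=\tfrac32\big(\dv\dv A-A\cdot\Ric^\circ\big).\label{tau}
\end{equation}

By {\em initial data} we mean fields $(\gamma,A,\tau,u,u',E,B)$ at $\eta=0$
satisfying $R=6$, (\ref{tau}) and $\dv E=\dv B=0$. No momentum constraint is
imposed. Consider two conditions on the data:
\begin{enumerate}
\item[(I)] The operator $\Delta+3$ has trivial kernel.
\item[(II)] The tensor ${\cal M}$ is positive definite, and ${\cal P}$ has
trivial kernel.
\end{enumerate}

\noindent{\bf Theorem 1.} {\em
(a) For data satisfying (I), equations (\ref{f1}) and (\ref{f3})--(\ref{f5})
have a unique smooth solution in comoving coordinates on some interval
$|\eta|<\eta_*$. It depends continuously on the data in the $C^\infty$ topology.

(b) Suppose (II) also holds. Then, on a possibly shorter interval, there is
exactly one GTCS that agrees with the given coordinates on the initial FHS and
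in which (\ref{f2}) holds. Thus the whole system (\ref{f1})--(\ref{f5}) has a
unique local solution.

(c) Among the pairs $(\gamma,u)$ with $R=6$, those satisfying (I) and (II) form
a non-empty open set. Its closure contains the empty universe ($\gamma$ round,
$u=0$).}
\medskip

The conditions involve only $\gamma$ and $u$. So $A$, $u'$ and the
divergence-free fields $E$, $B$ are arbitrary, and $\tau$ is fixed by
(\ref{tau}).

\subsection{The spatial metric, the electromagnetic field and the lapse}
The difficulty with (\ref{gam}) is that no constraint controls $\dv A$, so the
last two derivative terms of (\ref{v1}) appear to cost a derivative. We will use
the fact that their time derivatives are no rougher than the terms themselves.

Let $\|\cdot\|_s$ be a fixed Sobolev norm on $S^3$. Let $\Delta_0$ be the scalar
Laplacian of $\gamma$, acting separately on each frame component. Suppose that
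$e_a$ and $e_a'$ are bounded in $H^s$ with $s\geq5$, and that $\gamma$ is
uniformly positive. If
\[
\phi'=\pi+f,\qquad \pi'=\Delta_0\phi+W+h,
\]
then for $2\leq j\leq s$ and small $\eta\geq0$,
\begin{multline}
\|\phi\|_j+\|\pi\|_{j-1}\leq C\Big[
\big(\|\phi\|_j+\|\pi\|_{j-1}+\|W\|_{j-2}\big)_{\eta=0}\\
+\int_0^\eta\big(\|f\|_j+\|h\|_{j-1}+\|W'\|_{j-2}\big)\Big].\label{est}
\end{multline}
To see this, put $z=(\Delta_0-1)^{-1}W$. Then
\[
(\phi+z)'=\pi+f+z',\qquad \pi'=\Delta_0(\phi+z)+h-z.
\]
Elliptic regularity gives $\|z\|_j\leq C\|W\|_{j-2}$ and
$\|z'\|_j\leq C(\|W\|_{j-2}+\|W'\|_{j-2})$. The usual energy estimate for the
wave equation now yields (\ref{est}). The bound on $e_a'$ enters only through
time integrals, so for short times $C$ depends only on the bounds for $e_a$ and
$\gamma^{-1}$. Negative $\eta$ is treated in the same way.

We introduce new unknowns $r$ and $V$, equal to $\Ric^\circ$ and $\dv A$
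initially, and consider the system
\begin{equation}
\begin{gathered}
e_a'=k(e_a),\qquad A'=r+Q,\qquad V'=\dv Q+\Gamma,\\
r'=\Delta A-2\Def^\circ V+\tfrac13\Hess^\circ\tau+\Lambda(r,6),\\
(\Delta+3)\tau=\tfrac32(\dv V-A\cdot r).
\end{gathered}\label{red}
\end{equation}
Here $\gamma$ is the metric for which the frame is orthonormal, and $A$, $r$ are
traceless symmetric matrices. If $R=6$, then $\dv\Ric^\circ=\frac16dR=0$. By
(\ref{v1})--(\ref{v3}), every solution of (\ref{gam}) therefore gives a solution
of (\ref{red}).

We solve (\ref{red}) by iteration, starting from the data extended constantly in
time. Given one iterate, the next one (marked by hats) has the same initial
values and is defined by the linear equations
\begin{gather*}
\hat e_a'=k(e_a),\qquad \hat V'=\dv Q+\Gamma,\qquad
(\Delta+3)\hat\tau=\tfrac32(\dv V-A\cdot r),\\
\hat A'=\hat r+Q,\qquad \hat r'=\Delta_0\hat A+W+\Lambda(r,6),\\
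W\equiv(\Delta-\Delta_0)A-2\Def^\circ V+\tfrac13\Hess^\circ\tau.
\end{gather*}
All operators belong to the old iterate. Fix $s=6$, and let $n_0$, $n_1$, $n_2$
be the suprema over $0\leq\eta\leq\eta_*$ of, respectively,
\begin{gather*}
\|e\|_s+\|A\|_s+\|r\|_{s-1}+\|V\|_{s-1}+\|\tau\|_s,\\
\|e'\|_s+\|A'\|_{s-1}+\|r'\|_{s-2}+\|V'\|_{s-1},\qquad\qquad \|\tau'\|_s.
\end{gather*}
For small $\eta_*$ the frame stays close to its initial value in $H^s$. By (I),
$\Delta+3$ is then uniformly invertible.

The norms $\|Q\|_s$, $\|\Lambda\|_{s-1}$, $\|\dv Q+\Gamma\|_{s-1}$ and
$\|W\|_{s-2}$ are bounded in terms of $n_0$. The connection coefficients and
their time derivatives lie in $H^{s-1}$. The operator $\Delta-\Delta_0$ is of
first order, with coefficients containing at most one derivative of the
connection. Hence $\|W'\|_{s-2}$ is bounded in terms of $n_0,n_1,n_2$. We apply
(\ref{est}) to $(\hat A,\hat r)$, differentiate the equation for $\hat\tau$ in
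time, and integrate $\hat e'$, $\hat V'$ and $\hat\tau'$. This gives
\begin{equation}
\hat n_0\leq C_{\rm data}+\eta_*C(n_0,n_1,n_2),\quad
\hat n_1\leq C(n_0,\hat n_0),\quad \hat n_2\leq C(n_0,n_1).\label{it}
\end{equation}
Choose bounds for $n_0$, $n_1$ and $n_2$ in this order, and then choose
$\eta_*$ small. By (\ref{it}), all iterates obey these bounds.

Let $d_0,d_1,d_2$ be the same norms, with $s$ replaced by $s-1$, of the
difference of two successive iterates. The difference equations contain one new
kind of term, namely the difference of two operators $\Delta_0$ applied to
$\hat A$. Its $H^{s-2}$ norm is at most $Cd_0$, so it may be included in $h$.
Thus
\[
\hat d_0\leq C\eta_*(d_0+d_1+d_2),\qquad \hat d_1\leq C(d_0+\hat d_0),\qquad
\hat d_2\leq C(d_0+d_1).
\]
The quantity $d_0+\epsilon d_1+\epsilon^2d_2$ is contracted if first $\epsilon$
and then $\eta_*$ are chosen small. So the iterates converge to a solution.

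For $s>6$, Moser's inequalities make the above estimates linear in the highest
norms, with coefficients controlled by the norms for $s=6$. Gronwall's
inequality then bounds the iterates in every $H^s$ on the same interval, so the
solution is smooth. The difference estimates, applied to two solutions, give
uniqueness. Combined with interpolation, they also give continuous dependence.

We must still recover (\ref{gam}). Put $p=r-\Ric^\circ$, $\sigma=R-6$ and
$Y=V-\dv A$. Subtracting (\ref{v1})--(\ref{v3}) from (\ref{red}) yields
\begin{equation}
\begin{gathered}
Y'=-\dv p-\tfrac16d\sigma,\qquad p'=-2\Def^\circ Y+\Lambda(p,-\sigma),\\
\sigma'=2\dv Y-2A\cdot p+\tfrac23\tau\sigma.
\end{gathered}\label{sub}
\end{equation}
Differentiate the first equation and use
$2\dv\Def^\circ Y=\Delta Y+\frac13d\dv Y+\Ric(Y)$. The terms in $d\dv Y$ cancel,
leaving $Y''=\Delta_0Y+\tilde W$. Here $\tilde W$ is linear in $Y$, $p$,
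$\sigma$ and their first spatial derivatives, with smooth coefficients. Let
\[
D=\|Y\|_2+\|Y'\|_1+\|p\|_1+\|\sigma\|_1.
\]
By (\ref{sub}), $\|p'\|_1+\|\sigma'\|_1+\|\tilde W'\|_0\leq CD$. Both $D$ and
$\tilde W$ vanish initially, so (\ref{est}) with $j=2$ gives
$D\leq C\int_0^\eta D$. Hence $D=0$, and (\ref{gam}) holds.

With $\gamma$ known, Maxwell's equations for $g$ are a linear symmetric
hyperbolic system whose constraints $\dv E=\dv B=0$ propagate. They determine
$F$ on the whole interval. Then (\ref{lapse}) is a semilinear wave equation with
known smooth coefficients and source, and it determines $u$ for a short time.
Both solutions depend continuously on their data and coefficients. This proves
part (a).

\subsection{The shift}
Put $m=2N^2{\cal M}$, and let $L\beta=\curl(N^2\curl\beta)-m\beta$ be the
operator in (\ref{proca}). It is symmetric, but not elliptic. Assuming (II),
choose $\mu>0$ such that $1/\mu$ is not an eigenvalue of $-\dv(m\nabla\,\cdot)$,
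and define
\[
L_\mu\beta=L\beta-\mu\,m\nabla\dv(m\beta).
\]
The principal symbol of $L_\mu$ has the quadratic form
$N^2|\zeta\times\beta|^2+\mu(\zeta\cdot m\beta)^2$. This is positive for
$\zeta,\beta\neq0$, since $m>0$. So $L_\mu$ is elliptic and self-adjoint.
Moreover,
\begin{equation}
L\beta=f\quad\Longleftrightarrow\quad L_\mu\beta=f+\mu\,m\nabla\dv f.
\label{eqv}
\end{equation}
Indeed, the left equation implies $\dv(m\beta)=-\dv f$, and hence the right one.
The right equation says that $L\beta-f=\mu m\nabla w$, where
$w=\dv(m\beta)+\dv f$. Its divergence is $-w=\mu\dv(m\nabla w)$, which forces
$w=0$.

Taking $f=0$ shows that $L_\mu$ has trivial kernel, so it is invertible. This
property, the positivity of $m$ and the condition on $\mu$ all persist under
small changes of $\gamma$ and $u$. Therefore (II) is an open condition, and for
small $|\eta|$ equation (\ref{shift}) has a unique solution $\beta$, smooth in
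all variables.

Take the integral curves of $\partial_\eta+\beta$ as the lines of constant
spatial coordinates. This gives a GTCS with shift $\beta$, in which (\ref{f2})
holds. Conversely, any solution of the whole system can be written in comoving
coordinates. It then agrees with the solution of part (a), and its shift must
solve (\ref{shift}). This proves part (b).

\subsection{Data satisfying both conditions}
Condition (I) is open as well, so for part (c) we only need examples near the
empty universe. Let $\gamma_0$ be the metric of the unit sphere in ${\bf R}^4$.
Put $u=\epsilon\varphi$, where $\varphi=\sum_{i=1}^4\alpha_ix_i^2$ with distinct
constants $\alpha_i$. Then ${\cal M}=2\gamma_0+O(\epsilon)$ is positive. We claim
that the corresponding operator ${\cal P}_\epsilon$ has trivial kernel for small
$\epsilon\neq0$.

Otherwise, there are non-zero $\epsilon\to0$ along a sequence, and fields
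$\beta_\epsilon$ in the kernel with unit $L^2$ norm. Elliptic estimates for
$L_\mu$, with $\mu$ fixed, bound them in every $H^s$. The kernel of
${\cal P}_0=2-\frac12\curl\curl$ consists of the Killing fields. Write
$\beta_\epsilon=K_\epsilon+\epsilon Z_\epsilon$, with $K_\epsilon$ Killing and
$Z_\epsilon$ orthogonal to the Killing fields. Since $L_\mu$ differs from its
value at $\epsilon=0$ by $O(\epsilon)$, the $Z_\epsilon$ are also bounded in
every $H^s$. Along a subsequence, $K_\epsilon\to K\neq0$ and $Z_\epsilon\to Z$
smoothly.

Put $\psi_\epsilon=K_\epsilon\cdot\nabla\varphi$, with limit $\psi$. By
(\ref{shift}),
${\cal P}_\epsilon K_\epsilon=-2\epsilon N\,d(\psi_\epsilon/N)$. Dividing
${\cal P}_\epsilon\beta_\epsilon=0$ by $\epsilon$ thus gives
${\cal P}_0Z=2d\psi$, so that $\dv Z=\Delta\psi$. The symmetry of
$N^2{\cal P}_\epsilon$ gives
\[
0=\int N^2\beta_\epsilon\cdot{\cal P}_\epsilon K_\epsilon
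=2\epsilon^2\int N^2\psi_\epsilon
\big(\dv Z_\epsilon+3\beta_\epsilon\cdot\nabla\varphi\big).
\]
In the limit, $\int\psi(\Delta+3)\psi=0$. Now $K=\Omega x$ for an antisymmetric
matrix $\Omega$, and $\psi=\sum_{ij}(\alpha_i-\alpha_j)\Omega_{ij}x_ix_j$. This
is a non-zero spherical harmonic of degree two, so $\Delta\psi=-8\psi$. The
integral is then $-5\int\psi^2\neq0$, and the claim follows.

Finally, fix such an $\epsilon$ and replace $\gamma_0$ by the Berger metric
\[
\gamma=\tfrac13(4-\delta^2)\big(\vartheta_1^2+\vartheta_2^2
+\delta^2\vartheta_3^2\big),
\]
where the $\vartheta_a$ form a left-invariant orthonormal coframe of $\gamma_0$.
This metric has $R=6$, and (II) persists for $\delta$ near $1$. The fourfold
eigenvalue $3$ of $-\Delta$ moves to $3(2+\delta^{-2})/(4-\delta^2)$, which
exceeds $3$ when $\delta\neq1$. The other eigenvalues stay away from $3$. So (I)
holds too, and the proof of Theorem 1 is complete.

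\section{The round, shear-free case}
\subsection{Failure of uniqueness}
Condition (I) fails for the round metric $\gamma_0$. In [2], the curvature
condition (\ref{f4}) is expected to remove all ambiguity from the evolution of
the FHSs. For round, shear-free data it does not, and the ambiguity can be found
exactly.

\medskip\noindent{\bf Theorem 2.} {\em Take initial data with $\gamma=\gamma_0$
and $A=0$. The solutions of (\ref{gam}) with these data are precisely
\begin{equation}
\gamma=\ell^{-2}\gamma_0,\qquad \ell=\sqrt{1+|b(\eta)|^2}+b(\eta)\cdot x,
\label{round}
\end{equation}
where $b$ is any smooth curve in ${\bf R}^4$ with $b(0)=0$ and
$3b'(0)\cdot x=\tau(0)$. Each curve gives exactly one local solution of
(\ref{f1}) and (\ref{f3})--(\ref{f5}). If (II) holds, it gives exactly one local
solution of the whole system. Curves with different $b''(0)$ give inequivalent
developments of the data.}
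\medskip

To prove this, take any solution of (\ref{gam}), write $r=\Ric^\circ$, and put
\[
{\cal E}=\int\big(|r|^2+|\nabla A|^2+|A|^2\big).
\]
We differentiate using (\ref{gam}) and (\ref{v1}). Since $\dv r=0$, both
$\int r\cdot\Def^\circ\dv A$ and $\int r\cdot\Hess^\circ\tau$ vanish. The terms
$\int r\cdot\Delta A$ and $\int\nabla r\cdot\nabla A$ cancel. On a compact time
interval, every other term is bounded by $C{\cal E}$. Since ${\cal E}(0)=0$, it
follows that $A=r=0$ at all times.

Thus $\gamma=\ell^{-2}\gamma_0$ for some positive $\ell$, and $\gamma$ is
Einstein. This means that the $\gamma_0$-Hessian of $\ell$ is pure trace, so
$\ell=b_0+b\cdot x$. Then $R=6(b_0^2-|b|^2)$, which gives (\ref{round}).
Conversely, every family (\ref{round}) has $A=\Ric^\circ=0$ and $R=6$, and so
solves (\ref{gam}). Its trace is $\tau=3\ell'/\ell$. By (\ref{tau}), the initial
value of $\tau$ is a linear function of $x$, so the condition on $b'(0)$ can
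always be met.

The fields $F$, $u$ and $\beta$ now follow as in section 3. By (\ref{lapse}),
the data fix $3u''-\tau'$ at $\eta=0$. Hence $u''(0)$ equals $b''(0)\cdot x$ plus
a function fixed by the data. Different values of $b''(0)$ therefore give
different proper times between the same FHSs along the same FO, and no change of
spatial coordinates can remove this difference. This proves the theorem.

The data with $u=\epsilon\varphi$ from section 3.4 satisfy (II). So uniqueness
does fail for the whole system, and condition (I) cannot be omitted from
Theorem 1. For round, shear-free data with $\tau(0)=0$, uniqueness is restored
by adding the postulate $\tau\equiv0$.

\subsection{Metrically static fields}
As a check on the reduction, consider an electrovacuum region with $k=0$,
$u'=0$, $\beta=0$ and a static electric field $E=\sqrt{4\pi/\kappa}\,\nabla\Psi$.
By (\ref{gam}), $\gamma$ has constant curvature, and (\ref{shift}) holds
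trivially. The remaining equations are
\[
\Delta\Psi=0,\qquad \Delta(N^2)=|\nabla\Psi|^2N^2.
\]
For any harmonic $\Psi$ and any constant $\nu$, they are solved by
$N^2=\cosh\Psi-\nu\sinh\Psi$ wherever this is positive. For example, one may take
$\Psi=\sum_iq_i\cot\chi_i$, where $\chi_i$ is the distance from the $i$th of any
finite set of points. This is a multi-centre solution away from those points and
their antipodes. With a single term it is the spherical solution (41) of [2].

\section{The case of vanishing shift}
The explicit solution in [2] has $\beta=0$. One might therefore impose
(\ref{f2}) in comoving coordinates and regard it as a momentum constraint,
\begin{equation}
J[A,\theta]+\kappa S=0.\label{mom}
\end{equation}
We now show that this makes the system overdetermined.

\medskip\noindent{\bf Theorem 3.} {\em Let ${\cal D}$ be the set of initial data
satisfying (\ref{mom}), with the $C^\infty$ topology. The data for which
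(\ref{f1})--(\ref{f5}) have a smooth solution with $\beta=0$, on any time
interval, form a nowhere dense subset of ${\cal D}$.}
\medskip

As in [3], we begin by combining the Bianchi identity with the conservation law.
The Gauss equation and (\ref{f1}), (\ref{f3}), (\ref{f4}) express the Einstein
tensor of $\bar g$ in terms of the data:
\begin{align*}
\bar G_{00}&=3-2\Delta u-|\nabla u|^2+\tfrac13\theta^2-\tfrac12|A|^2,\\
\bar G_{ij}&=\big[\tfrac23\theta A-2A^2-2\Hess u+2\,du\otimes du\big]^\circ_{ij}
+\tfrac13(2\kappa\rho-\bar G_{00})\gamma_{ij}.
\end{align*}
Written with the connection of $g$, the Bianchi identity is
\[
\nabla^\mu\bar G_{\mu\nu}+2u^{,\mu}\bar G_{\mu\nu}
-u_{,\nu}\,g^{\alpha\lambda}\bar G_{\alpha\lambda}=0.
\]
Add to this $\kappa\nabla^\mu T_{\mu\nu}=0$. If (\ref{mom}) holds at all times,
then $\bar G_{0j}+\kappa T_{0j}=0$, and the spatial components of the sum contain
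no time derivatives of the data. They read
\begin{equation}
{\cal C}\equiv\dv(\bar G+\kappa T)+2\bar G(\nabla u)-2\kappa u'S
-2(\kappa\rho-\bar G_{00})du=0,\label{hid}
\end{equation}
where $\bar G$ and $T$ now denote the spatial parts. The zero set of ${\cal C}$
is closed in ${\cal D}$. It remains to show that it has no interior point.

Suppose that it has one. We keep $\gamma$, $u$, $\theta$ and $B$ fixed, and add
$\epsilon(\delta E,\delta A,\delta\tau,\frac13\delta\tau)$ to $(E,A,\tau,u')$.
The new data lie in ${\cal D}$ for every $\epsilon$, provided that
$\dv\delta E=0$ and
\begin{equation}
\begin{gathered}
\dv(N^2\delta A)=-\kappa N^2\delta S,\qquad
\delta S\equiv\delta E\times B/4\pi,\\
(\Delta+3)\delta\tau=\tfrac32(\dv\dv\delta A-\delta A\cdot\Ric^\circ).
\end{gathered}\label{lin}
\end{equation}
With $\delta A=\Def^\circ X$, these are self-adjoint elliptic equations for $X$
and $\delta\tau$. They are solvable if finitely many $L^4$-continuous linear
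functionals vanish on $\delta E$. Their Green operators define a bounded map
$\delta E\mapsto(\delta A,\delta\tau)$ from $L^4$ to $W^{1,4}$.

Along each such line, ${\cal C}$ is a quadratic polynomial in $\epsilon$ that
vanishes near $\epsilon=0$. Its leading coefficient must then vanish. That is,
\begin{equation}
\kappa\big[\dv\big(T_\delta+\tfrac23\rho_\delta\gamma\big)
-\tfrac23\rho_\delta\,du\big]
+\dv q_1+q_2(\nabla u)-\tfrac23\kappa\,\delta\tau\,\delta S=0.\label{quad}
\end{equation}
Here $T_\delta$ and $\rho_\delta$ are the stress and energy density of
$\delta E$ alone, and $q_1$, $q_2$ are algebraic and quadratic in $\delta A$.

Choose a non-zero smooth function $\chi$ with compact support in a coordinate
ball, and take
\[
\delta E=\curl\big(\lambda^{-1}\chi\sin(\lambda x^1)\,dx^2\big)
=\chi\cos(\lambda x^1)\,v+O(\lambda^{-1}),\qquad v=*(dx^1\wedge dx^2).
\]
As $\lambda\to\infty$, these fields are bounded and tend weakly to zero, so the
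solvability functionals tend to zero on them. We can make the functionals vanish
exactly by adding corrections that tend to zero in a fixed finite-dimensional
space of smooth divergence-free fields. The embedding $W^{1,4}\subset C^0$ is
compact, so $\delta A$ and $\delta\tau$ then tend uniformly to zero.

On the other hand, $\rho_\delta$ tends weakly to
$\rho_\infty=\chi^2|v|^2/16\pi$, and $T_\delta$ tends weakly to
$\rho_\infty(\gamma-2\hat v\otimes\hat v)$, where $\hat v=v/|v|$. The limit of
(\ref{quad}) is therefore
\[
\dv\big[\rho_\infty\big(\tfrac53\gamma-2\hat v\otimes\hat v\big)\big]
=\tfrac23\rho_\infty\,du.
\]
The tensor in round brackets has eigenvalues $\frac53,\frac53,-\frac13$ and is
invertible. Thus $|d\rho_\infty|\leq C\rho_\infty$. Since $\rho_\infty$ vanishes
near the boundary of the ball, Gronwall's inequality makes it vanish everywhere.
This contradicts $\chi\not\equiv0$, and the theorem is proved.

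The obstruction appears already for very simple data. Take $\gamma=\gamma_0$,
let $A$, $\tau$, $u$, $u'$ and $B$ vanish, and let $E\not\equiv0$ be
divergence-free with support in the hemisphere $x_4>0$. These data lie in
${\cal D}$, and (\ref{hid}) reduces to $\dv(T+\frac23\rho\gamma)=0$. Integrating
against $\nabla x_4$ and using $\Hess x_4=-x_4\gamma$ gives $\int\rho\,x_4=0$,
which is false. So there is no solution with vanishing shift, however weak the
electric field is.

\section{Conclusion}
The initial-value problem proposed in [2] has been shown to have a unique local
solution in electrovacuum, for a non-empty open set of gravitational data and
arbitrary source-free electromagnetic data. Two qualifications turn out to be
necessary. Equation (\ref{f2}) must be read as an equation for the shift, since
as a constraint it is generically not preserved. Also, for round, shear-free
data the field equations leave four functions of time undetermined, so an
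additional postulate is needed there.

The results are local in time and use the dependence on $t$ specified in
section 2. Prescribed smooth sources in (\ref{f1}) and (\ref{f2}), and a
prescribed conserved current, can be included in Theorem 1 without changing the
proof, because (\ref{gam}) does not contain them. Matter that is propagated with
the family ${\bf g}_t$ has not been treated. Finally, the positivity of
${\cal M}$ requires tidal fields to be no stronger than the cosmic curvature.
For stronger fields, part (a) of Theorem 1 still determines the geometry and the
electromagnetic field, but we do not know whether (\ref{shift}) can always be
solved for the shift.
\\[4mm]
{\bf References}\\[1mm]
{\bf [1]} D. {\O}stvang, {\em Gravit. Cosmol.} {\bf 11}, 205 (2005)
(gr-qc/0112025).\\
{\bf [2]} D. {\O}stvang, {\em Classical Electrodynamics in Quasi-Metric
Space-Time} (gr-qc/0303107).\\
{\bf [3]} D. {\O}stvang, {\em Fully Extended Quasi-Metric Gravity}
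(arXiv:1804.11219).\\
{\bf [4]} A.E. Fischer, {\em An Introduction to Conformal Ricci Flow}
(math/0312519).\\
{\bf [5]} P. Lu, J. Qing, Y. Zheng, {\em A Note on Conformal Ricci Flow}
(arXiv:1109.5377).\\
{\bf [6]} W.-R. Dai, D.-X. Kong, K. Liu, {\em Hyperbolic Geometric Flow (I)}
(math/0610256).\\
{\bf [7]} Y. Choquet-Bruhat, T. Ruggeri, {\em Commun. Math. Phys.} {\bf 89}, 269
(1983).\\
{\bf [8]} R. Bartnik, G. Fodor, {\em Phys. Rev.} {\bf D 48}, 3596 (1993)
(gr-qc/9304004).\\
{\bf [9]} M.E. Taylor, {\em Partial Differential Equations I--III}, Springer
(1996).
\end{document}
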